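\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Mu}{M_{\rm ubt}}
\DeclareMathOperator{\sign}{sign}

\title[Long monotone paths]{Long monotone paths on simple 5-polytopes,\\ and the asymptotics of Klee's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klee's \emph{Monotone Upper Bound Problem} compares the largest number $M(d,n)$ of vertices on a monotone path in a $d$-polytope with $n$ facets to the number $\Mu(d,n)$ given by the Upper Bound Theorem. The two were known to agree for $d\le4$ and for $n\le d+2$, and to differ for $d=6$, $n=9$.

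We close the gap at $d=5$: for every $n\ge6$ we construct a simple polar-to-neighborly $5$-polytope with $n$ facets and a monotone Hamilton path.

We also prove that $M(d,n)/\Mu(d,n)\to1$ whenever $\min\{d,n-d\}=o(\sqrt n)$. This determines $M(d,n)$ asymptotically in every fixed dimension and in every fixed corank.
\end{abstract}

\maketitle

\section{Introduction}

A path in the graph of a polytope is \emph{monotone} if some linear function increases strictly along it. These paths are the possible runs of the simplex algorithm. In 1965, Klee~\cite{Klee} asked for the largest number $M(d,n)$ of vertices on such a path, taken over all $d$-polytopes with $n$ facets.

By McMullen's Upper Bound Theorem~\cite{McMullen}, a $d$-polytope with $n$ facets has at most
\[
 \Mu(d,n)=\binom{n-\lceil d/2\rceil}{\lfloor d/2\rfloor}+\binom{n-\lfloor d/2\rfloor-1}{\lceil d/2\rceil-1}
\]
vertices, and the simple polytopes that attain this bound are the polar-to-neighborly ones. Hence
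\begin{equation}\label{eq:ubt}
 M(d,n)\ \le\ \Mu(d,n)\qquad\text{for } n>d\ge2 .
\end{equation}
The \emph{Monotone Upper Bound Problem} \cite[Problems 3.11* and 8.41*]{Ziegler} asks how large $M(d,n)$ is, and whether \eqref{eq:ubt} is tight.

Equality is classical for $d\le3$. It was proved for $n\le d+2$ by G\"artner, Solymosi, Tschirschnitz, Valtr and Welzl~\cite{GSTVW}, and for $d=4$ by Pfeifle~\cite{Pfeifle}. Pfeifle and Ziegler~\cite{PZ} showed by computer that equality holds for $(d,n)=(5,8)$, but that $M(6,9)<\Mu(6,9)=30$.

For the other parameters, the best lower bounds we are aware of come from deformed products, introduced by Klee and Minty~\cite{KM} and developed by Amenta and Ziegler~\cite{AZ}. In fixed dimension they give the right order of magnitude, $n^{\lfloor d/2\rfloor}$, but not the right constant. For instance, a product of $k$ polygons with $n$ facets in total has at most $(n/k)^k$ vertices, which for large $n$ is a fraction of about $k!/k^k$ of $\Mu(2k,n)$.

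We show that \eqref{eq:ubt} is tight in dimension five, and asymptotically tight as soon as the dimension $d$ or the \emph{corank} $n-d$ is small compared to $\sqrt n$.

\begin{maintheorem}\
\begin{enumerate}
\item[(a)] For every $n\ge6$, some simple polar-to-neighborly $5$-polytope with $n$ facets has a monotone Hamilton path. Thus
\[
 M(5,n)\ =\ \Mu(5,n)\ =\ (n-3)(n-4).
\]
\item[(b)] Let $n>d\ge2$ and $m=\min\{d,n-d\}$. If $n>24m$, then
\[
 M(d,n)\ \ge\ \Big(1-\frac{24m}{n}\Big)^{m}\,\Mu(d,n).
\]
In particular, $M(d,n)/\Mu(d,n)\to1$ whenever $m=o(\sqrt n)$.
\end{enumerate}
\end{maintheorem}

By part~(b), for fixed $d$ with $k=\lfloor d/2\rfloor$, respectively for fixed $r\ge1$, we have
\[
 M(d,n)=\frac{2^{d-2k}}{k!}\,n^k+O(n^{k-1}),
 \qquad
 M(d,d+r)=\frac{d^{\,r}}{2^{r-1}\,r!}+O(d^{\,r-1}).
\]
By part~(a) and the results quoted above, equality holds in~\eqref{eq:ubt} whenever $d\le5$ or $n-d\le2$. Because of the pair $(6,9)$, neither threshold can be raised. We do not decide whether equality holds for some pair with $d\ge6$ and $n-d\ge3$. Nor do we decide whether $M(d,n)/\Mu(d,n)$ stays bounded away from zero when $d$ and $n-d$ are comparable.

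Our constructions use several earlier ideas. The basic step is a pair of lexicographic liftings; such liftings were used to build neighborly polytopes by Padrol~\cite{Padrol}. The layout of the path in dimension five follows Pfeifle's path in dimension four: it descends through the last facet and then sweeps the ridges $\{J,J+1\}$ in turn. What is new there is a family of $3$-polytopes whose sweeping direction turns by slightly more than a right angle from one ridge to the next. Traversing consecutive faces in opposite directions goes back to~\cite{KM}. In contrast to a product, however, our facets do not belong to a single factor, and this recovers the constant $k^k/k!$. In small corank we work on the Gale dual side, as in~\cite{GSTVW,PZ}, with signed matrices of the kind that realize the oriented matroids of Lawrence and Weinberg~\cite{LW}.

\smallskip
Section~\ref{sec:results} states the results in detail and deduces the Main Theorem. Section~\ref{sec:lift} describes the lifting. We define the Hamilton path in dimension five in Section~\ref{sec:path} and realize it in Section~\ref{sec:realize}. Sections~\ref{sec:dim} and~\ref{sec:corank} contain the constructions for small dimension and small corank.

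\section{Main results}\label{sec:results}

We label a vertex by the set of facets that contain it. Two sets of equal size are \emph{adjacent} if they differ in exactly one element. We put $\binom ak=0$ for all integers $a<k$. Define the triples
\[
 X_j=\{j-1,j,j+2\}\ \ (j\ge2),\qquad Y_j=\{j-2,j,j+1\}\ \ (j\ge3),\qquad Y_2=\{1,2,3\},
\]
and for $J\ge4$ let
\[
 D_J=\{J-3,J-2,J-1\},\qquad K_J=\{X_j:2\le j\le J-3\}\cup\{Y_j:2\le j\le J-2\}.
\]

\begin{theorem}\label{thm:types}
For every $n\ge6$ there is a simple $5$-polytope $P_n\subset\R^5$ with $n$ facets whose vertices have the following labels, where $4\le J\le n-1$.
\begin{itemize}
\item[$\triangleright$] \emph{Type 1.} The sets $D_J\cup\{J,n\}$.
\item[$\triangleright$] \emph{Type 2.} The sets $I\cup\{J,J+1\}$ with $I\in K_J$.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:count}
Since $|K_J|=2J-7$, this list has $\sum_{J=4}^{n-1}(2J-6)=(n-3)(n-4)=\Mu(5,n)$ members. So $P_n$ is polar-to-neighborly.
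\end{remark}

\begin{proposition}\label{prop:path}
The sets of Theorem~\ref{thm:types} can be arranged in a sequence $\pi_n$ in which consecutive sets are adjacent.
\end{proposition}

\begin{theorem}\label{thm:realize}
The polytope $P_n$ can be chosen so that the last coordinate increases strictly along~$\pi_n$.
\end{theorem}

In all other dimensions we have two explicit bounds.

\begin{theorem}[small dimension]\label{thm:dim}
If $d\ge2$ and $n>2d$, then
\[
 M(d,n)\ \ge\ 2^{\lceil d/2\rceil}\binom{\lfloor (n-1)/2\rfloor-\lceil d/2\rceil}{\lfloor d/2\rfloor}
 \ \ge\ \Big(1-\frac{2d}n\Big)^{\lfloor d/2\rfloor}\Mu(d,n).
\]
\end{theorem}

\begin{theorem}[small corank]\label{thm:corank}
If $r=n-d\ge1$ and $n>24r$, then
\[
 M(d,n)\ \ge\ 2\cdot4^r\binom{\lfloor n/8\rfloor-2r}{r}
 \ \ge\ \Big(1-\frac{24r}n\Big)^{r}\Mu(d,n).
\]
\end{theorem}

Part~(a) of the Main Theorem follows from Theorem~\ref{thm:realize} and Remark~\ref{rem:count}. Part~(b) follows from Theorem~\ref{thm:dim} if $m=d$, and from Theorem~\ref{thm:corank} if $m=n-d$.

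\begin{observation}\label{obs:mono}
We have $M(d,n)\le M(d,n+1)$, as one sees by truncating the last vertex of a longest monotone path. So for lower bounds it suffices to use \emph{at most} $n$ facets. All vertices on our paths will be simple, so after a small perturbation of the facets the bounds hold for simple polytopes as well.
\end{observation}

\section{Lifting by two dimensions}\label{sec:lift}

\begin{definition}
A nonzero vector $v\in\R^{d+1}$ is a \emph{corner} of the linear forms $a_1,\dots,a_N$ if $a_i(v)\ge0$ for all $i$, and the forms that vanish at $v$ are $d$ in number and linearly independent. The set $I(v)$ of their indices is the \emph{label} of $v$.
\end{definition}

We identify affine functions on $\R^d$ with linear forms on $\R^{d+1}$, and points $x$ with vectors $(x,1)$. Corners of the form $(x,1)$ are then simple vertices of the polyhedron $\{a_1,\dots,a_N\ge0\}$. Two such vertices with adjacent labels are joined by an edge.

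Given linear forms $a_1,\dots,a_N$ on $\R^{d+1}$ and $\e>0$, define affine functions on $\R^{d+1}\times\R$ by
\begin{equation}\label{eq:lift}
 A_j(x,t)\ =\ \e^ja_j(x)+j-t,\qquad 1\le j\le N,
\end{equation}
and let $Q=\{A_1,\dots,A_N\ge0\}\subset\R^{d+2}$. Our objective function is~$t$.

\begin{lemma}\label{lem:lift}
Let $j\le N$, and let $v$ be a corner of $a_1,\dots,a_{j-1}$. The following holds as $\e\to0$.
\begin{enumerate}
\item[(a)] If $a_j(v)>0$ and $j<N$, then $Q$ has a simple vertex $v[j]=(x,t)$ with label $I(v)\cup\{j,j+1\}$, where
\[
 x=O(\e^{-j}),\qquad t=j+1+\e\Big(\frac{a_{j+1}(v)}{a_j(v)}+o(1)\Big).
\]
\item[(b)] If $a_j(v)<0$ or $j=N$, then $Q$ has an unbounded edge in whose relative interior exactly the $A_i$ with $i\in I(v)\cup\{j\}$ vanish. Its direction is $(x,t)$ with $x=v+o(1)$ and $t=\e^ja_j(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $x=\e^{-j}x'$. The equations $A_i=0$ for $i\in I(v)\cup\{j,j+1\}$ become
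\[
 a_i(x')+\e^{j-i}(i-t)=0\ \ (i\in I(v)),\qquad a_j(x')+j-t=0,\qquad \e a_{j+1}(x')+j+1-t=0 .
\]
For $\e=0$ this square system has the unique solution $x'=v/a_j(v)$, $t=j+1$. For small $\e$ it therefore has a unique solution, which converges to that one. The last equation gives the formula for $t$. At this solution, $\e^{j-i}A_i\to a_i(v)/a_j(v)>0$ for the remaining $i<j$, and $A_i\to i-j-1>0$ for $i>j+1$.

(b) The linear parts of the $A_i$ with $i\in I(v)\cup\{j\}$ vanish if and only if $t=\e^ja_j(x)$ and $a_i(x)=\e^{j-i}a_j(x)$ for $i\in I(v)$. For small $\e$ the solutions are the multiples of one vector $(x,t)$ with $x=v+o(1)$. So these $d+1$ functions $A_i$ vanish on a line with that direction. The linear part of any other $A_i$ takes the value $\e^ia_i(x)-\e^ja_j(x)$ on $(x,t)$. This is positive for $i<j$ because $a_i(v)>0$, and for $i>j$ because then $a_j(v)<0$. Hence all other $A_i$ are positive far out on the line.
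\end{proof}

\section{A Hamilton path $\pi_n$ in dimension five}\label{sec:path}

For an integer $k$, consider the sequence of symbols
\[
 S_k:\quad X_k,\ Y_{k+1},\ X_{k-1},\ Y_{k-2},\quad X_{k-4},\ Y_{k-3},\ X_{k-5},\ Y_{k-6},\quad\dots,
\]
in which each group of four arises from the previous one by lowering all subscripts by~$4$.

\begin{definition}
The sequence $\kappa_J$ consists of the members of $K_J$ that occur in $S_J$, in their order in $S_J$, followed by those that occur in $S_{J-2}$, in reverse order.
\end{definition}

For example, $\kappa_4=(123)$, $\kappa_5=(134,123,124)$ and $\kappa_6=(245,124,134,123,235)$.

\begin{lemma}\label{lem:kappa}
The sequence $\kappa_J$ lists each member of $K_J$ once, and consecutive members are adjacent. It starts with $Y_{J-2}$, and its last member contains $J-3$ and $J-1$.
\end{lemma}

\begin{proof}
Among the members of $K_J$, the sequence $S_J$ contains the $X_j$ with $J-j\equiv0,1$ and the $Y_j$ with $J-j\equiv2,3\pmod4$. The sequence $S_{J-2}$ contains all others. The case $J=4$ is clear, so let $J\ge5$. The first member of $K_J$ in $S_J$ is $Y_{J-2}$, and the first one in $S_{J-2}$ is $X_{J-3}=\{J-4,J-3,J-1\}$.

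The terms $X_k,Y_{k+1},X_{k-1},Y_{k-2},X_{k-4}$ are
\begin{gather*}
 \{k-1,k,k+2\},\quad\{k-1,k+1,k+2\},\quad\{k-2,k-1,k+1\},\\
 \{k-4,k-2,k-1\},\quad\{k-5,k-4,k-2\},
\end{gather*}
and each is adjacent to the next. It remains to inspect small subscripts. Once the symbols with subscript below~$2$ are deleted, $S_k$ ends in
\[
 X_3,Y_2;\qquad Y_3,Y_2;\qquad X_2,Y_3;\qquad Y_4,X_2
\]
for $k\equiv0,1,2,3\pmod 4$, respectively. So the two parts of $\kappa_J$ meet in the pair $Y_2,Y_3$ if $J$ is even, and in the pair $Y_2,X_2$ if $J$ is odd. Finally, $Y_2=123$ is adjacent to each of $X_3=235$, $Y_3=134$ and $X_2=124$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:path}]
Let $\pi_n$ first visit the sets $D_J\cup\{J,n\}$ for $J=n-1,n-2,\dots,4$. Then, for $J=4,5,\dots,n-1$, let it visit the sets $I\cup\{J,J+1\}$ with $I$ running through $\kappa_J$.

Consecutive sets $\{J-3,J-2,J-1,J,n\}$ of Type~1 are adjacent, and the last of them, $\{1,2,3,4,n\}$, is adjacent to the first set $\{1,2,3,4,5\}$ of Type~2. Within Type~2, Lemma~\ref{lem:kappa} gives adjacency for fixed $J$. It also shows that the last set for $J$ contains $\{J-3,J-1,J,J+1\}$. So does the first set for $J+1$, which is $Y_{J-1}\cup\{J+1,J+2\}$.
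\end{proof}

\section{Realizing the Hamilton path}\label{sec:realize}

This section proves Theorems~\ref{thm:types} and~\ref{thm:realize}.

\subsection{Outline of the construction}

Fix $n\ge6$ and put $N=n-1$. In Step~I we define linear forms $a_1,\dots,a_N$ on $\R^4$ whose corners realize the triples of Section~\ref{sec:results}, and such that $a_{J+1}/a_J$ increases along $\kappa_J$ for $J<N$. Step~II provides a substitute for this ratio when $J=N$. In Step~III we lift to $\R^5$ and close the polyhedron with the $n$-th facet. The construction has four parameters $T,C,\e,R$, which are fixed in this order.

\subsection{Step I: A rotating family of forms}

Let $\theta=\pi/2+\delta$ with $0<\delta<\pi/(2n)$. For $1\le k\le n$ we have
\begin{equation}\label{eq:sin}
 \sin k\theta\ =\ \sin k\delta,\quad\cos k\delta,\quad-\sin k\delta,\quad-\cos k\delta
 \qquad\text{for } k\equiv0,1,2,3\pmod4,
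\end{equation}
respectively, and $\sin k\delta$ and $\cos k\delta$ are positive. On $\R^4=\R\times\R^2\times\R$ define
\[
 a_k(\xi,w,\zeta)\ =\ T^{-k}\xi+p_k(w)+T^k\zeta,\qquad p_k(w)=w_1\cos k\theta+w_2\sin k\theta ,
\]
for $1\le k\le N$. In Steps~I and~II, all estimates refer to $T\to\infty$.

\begin{lemma}\label{lem:corner}
Let $1\le i<j<l\le N$ and $\eta=\pm1$, and put $s_k=\eta\sin((k-j)\theta)$. The forms $a_i,a_j,a_l$ are independent and have a common zero $v=(\xi,w,\zeta)$ with
\[
 \xi=T^i(-s_i+o(1)),\qquad p_k(w)=s_k+o(1),\qquad \zeta=T^{-l}(-s_l+o(1)).
\]
Moreover,
\[
 a_k(v)=\begin{cases}
 T^{i-k}(-s_i+o(1))&\text{for }k<i,\\
 s_k+o(1)&\text{for }i<k<l,\\
 T^{k-l}(-s_l+o(1))&\text{for }k>l.
 \end{cases}
\]
\end{lemma}

\begin{proof}
Substitute $\xi=T^i\xi'$ and $\zeta=T^{-l}\zeta'$, so that $a_k=T^{i-k}\xi'+p_k(w)+T^{k-l}\zeta'$. The three forms converge to $\xi'+p_i(w)$, $p_j(w)$ and $p_l(w)+\zeta'$. These are independent. They vanish at $w=\eta(-\sin j\theta,\cos j\theta)$, $\xi'=-s_i$, $\zeta'=-s_l$, where $p_k(w)=s_k$. All claims follow.
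\end{proof}

We apply the lemma to our triples $\{i<j<l\}$, with $\eta=+1$ for $X_j$ and $D_J$, and $\eta=-1$ for~$Y_j$. From now on we identify each named triple with its vector $v$. (Thus $D_4$ and $Y_2$ have the same label but opposite signs.) The signs are as follows.
\begin{itemize}
\item[$\triangleright$] For $X_j$ we have $s_i=-\sin\theta<0$, $s_{j+1}=\sin\theta>0$ and $s_l=\sin2\theta<0$.
\item[$\triangleright$] For $Y_j$ with $j\ge3$ we have $s_i=\sin2\theta<0$, $s_{j-1}=\sin\theta>0$ and $s_l=-\sin\theta<0$. For $Y_2$ only $s_l=-\sin\theta<0$ matters, as there is no further index below~$l$.
\item[$\triangleright$] For $D_J$ we have $s_i=-\sin\theta<0$ and $s_l=\sin\theta>0$.
\end{itemize}
For large $T$ and $4\le J\le N$ we conclude:
\begin{enumerate}
\item[(C1)] Every $v\in K_J$ is a corner of $a_1,\dots,a_{J-1}$ with the prescribed label, and $a_J(v)>0$.
\item[(C2)] $D_J$ is a corner of $a_1,\dots,a_{J-1}$ with the prescribed label, and $a_k(D_J)<0$ for $J\le k\le N$.
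\end{enumerate}

For $v\in K_J$, with $l$ and $s_k$ as in Lemma~\ref{lem:corner}, set
\[
 h_J(v)\ =\ T^l\,s_J/|s_l|\ \ne\ 0 .
\]

\begin{lemma}\label{lem:h}
For large $T$, every quantity of the form $h_J(v)(1+o(1))$ decreases strictly along~$\kappa_J$.
\end{lemma}

\begin{proof}
By \eqref{eq:sin}, $s_J$ is positive for $X_j$ exactly if $J-j\equiv0,1$, and for $Y_j$ exactly if $J-j\equiv2,3\pmod4$. So $h_J$ is positive on the members of $S_J$ and negative on those of $S_{J-2}$. It suffices to show that along either sequence, $|h_J|$ drops at each step by a factor bounded away from~$1$.

Along $S_k$, the largest elements $l$ of the triples are $k+2,\,k+2,\,k+1,\,k-1,\,k-2,\,k-2,\dots$. When $l$ decreases, $|h_J|$ drops by a factor of order at least $T$. The only ties are the pairs $X_j,Y_{j+1}$ with $J-j$ even. If such a pair lies in $K_J$, then $J-j\ge4$, and the two values of $|s_J/s_l|$ are
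\[
 \frac{\sin((J-j)\delta)}{\sin2\delta}>1\quad\text{for }X_j,
 \qquad
 \frac{\cos((J-j-1)\delta)}{\cos\delta}<1\quad\text{for }Y_{j+1}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sweep}
For large $T$ and $4\le J<N$, the ratio $a_{J+1}/a_J$ increases strictly along $\kappa_J$.
\end{lemma}

\begin{proof}
At $v\in K_J$ we have $\xi=O(T^{J-3})$, and therefore
\[
 a_{J+1}-Ta_J\ =\ (T^{-J-1}-T^{1-J})\,\xi+p_{J+1}(w)-Tp_J(w)\ =\ -T(s_J+o(1)).
\]
Dividing by $a_J(v)=T^{J-l}(|s_l|+o(1))$ gives $a_{J+1}/a_J=T-T^{1-J}h_J(v)(1+o(1))$. Now apply Lemma~\ref{lem:h}.
\end{proof}

\subsection{Step II: The last sweep}

\begin{lemma}\label{lem:G}
For large $T$, the linear form
\[
 G\ =\ p_N(w)+T^{-N+11/3}\,\xi+T^{-2/3}a_N
\]
is positive on $D_N$ and on all $v\in K_N$, and $a_N/G$ increases strictly along $\kappa_N$.
\end{lemma}

\begin{proof}
Since $N\ge5$, the smallest element of any $v\in K_N$ is at most $N-4$. So the second summand of $G(v)$ is $O(T^{-1/3})$, and
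\[
 \frac{G(v)}{a_N(v)}\ =\ T^{-2/3}+\frac{s_N+o(1)}{a_N(v)}\ =\ T^{-2/3}+T^{-N}h_N(v)(1+o(1)).
\]
This is positive because $T^{-N}h_N(v)=O(T^{-1})$, and it decreases along $\kappa_N$ by Lemma~\ref{lem:h}. At $D_N$ the three summands of $G$ are $O(1)$, $T^{2/3}(\sin\theta+o(1))$ and $O(T^{1/3})$. Hence $G(D_N)>0$.
\end{proof}

We now fix $T$. By (C2), we can also fix a constant $C>0$ such that
\begin{equation}\label{eq:C}
 (G+Ca_N)(D_J)<0\qquad\text{for }4\le J\le N.
\end{equation}

\subsection{Step III: Closing the polyhedron}

Let $Q\subset\R^5$ be the lift \eqref{eq:lift} of $a_1,\dots,a_N$, with $\e$ small. By (C1) and Lemma~\ref{lem:lift}(a), $Q$ has simple vertices $v[J]$ for $4\le J<N$ and $v\in K_J$. Their labels are the sets of Type~2 with $J<N$. By Lemma~\ref{lem:sweep}, the coordinate $t$ increases strictly along this part of~$\pi_n$.

By Lemma~\ref{lem:lift}(b), $Q$ also has unbounded edges with the labels $D_J\cup\{J\}$ for $4\le J\le N$, and $I(v)\cup\{N\}$ for $v\in K_N$. We evaluate the linear function
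\[
 g(x,t)\ =\ G(x)+C\big(a_N(x)-\e^{-N}t\big)
\]
on their directions $(x,t)$, with estimates for $\e\to0$.

On the edges that come from $D_N$ or from $v\in K_N$ we have $t=\e^Na_N(x)$, so that $g=G(x)>0$ by Lemma~\ref{lem:G}. For $v\in K_N$, moreover,
\[
 t/g\ =\ \e^N\big(a_N(v)/G(v)+o(1)\big)
\]
is positive and increases strictly along $\kappa_N$.

On the edge that comes from $D_J$ we have $t=\e^Ja_J(x)<0$ and
\[
 \frac g{|t|}\ =\ C\e^{-N}+\e^{-J}\Big(\frac{(G+Ca_N)(D_J)}{|a_J(D_J)|}+o(1)\Big).
\]
Thus $g>0$ for $J<N$ as well. By \eqref{eq:C}, $g/|t|$ decreases strictly as $J$ grows. So $t/g$ is negative and increases strictly along $D_N,D_{N-1},\dots,D_4$.

Fix $\e$, put $A_n=R-g$ for a large $R$, and let $P_n=Q\cap\{A_n\ge0\}$. The vertices $v[J]$ satisfy $A_n>0$. Each of the unbounded edges above meets $\{A_n=0\}$ in a simple vertex of $P_n$, whose last coordinate is $R\cdot t/g+O(1)$ as $R\to\infty$. These new vertices carry the labels of Type~1 and those of Type~2 with $J=N$. For large $R$, the former lie below all $v[J]$ and the latter lie above all $v[J]$, in both cases in the order of $\pi_n$. Together with Proposition~\ref{prop:path}, this shows that $\pi_n$ is a monotone path in the graph of~$P_n$.

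It remains to see that $P_n$ is bounded and has no further vertices. Regard $A_1,\dots,A_n$ as linear forms on $\R^6$. At a vertex on $\pi_n$, five independent forms vanish and the others are positive. So $\{A_1,\dots,A_n\ge0\}\subset\R^6$ is a pointed cone over a $5$-polytope with at most $n$ facets. By the Upper Bound Theorem it has at most $(n-3)(n-4)$ extreme rays, and it has fewer unless there are exactly $n$ facets. The path $\pi_n$ already supplies $(n-3)(n-4)$ extreme rays, all with positive homogenizing coordinate. Hence $P_n$ is a simple polytope with $n$ facets and exactly these vertices. This proves Theorems~\ref{thm:types} and~\ref{thm:realize}.\qed

\section{Long paths in small dimension}\label{sec:dim}

To prove Theorem~\ref{thm:dim} we iterate the lifting. Before each step we exchange the forms in pairs, which makes consecutive sweeps run in opposite directions.

\subsection{The inductive invariant}

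Fix $B\ge1$. The \emph{top} of a corner is the largest element of its label, or $0$ if the label is empty.

\begin{definition}
A \emph{staircase} in dimension $d$ consists of linear forms $a_1,\dots,a_{2B}$ on $\R^{d+1}$ and a sequence $v_1,\dots,v_L$ of their corners such that:
\begin{enumerate}
\item[(P1)] consecutive labels are adjacent, and the tops are weakly increasing;
\item[(P2)] for all $p<q$, the ratio $a_q/a_p$ increases strictly along the initial segment formed by the corners with top less than $p$.
\end{enumerate}
For $0\le s\le B$, we write $\ell(s)$ for the number of corners in the sequence with top at most~$2s$.
\end{definition}

In dimension $0$, take $a_i(x)=x$ for all $i$, and the single corner $v_1=1$. Then $\ell(s)=1$ for all $s$. In dimension $1$, take $a_1=x_1$, $a_2=x_2$ and $a_p=px_1+x_2$ for $p\ge3$, with the corners $v_1=(0,1)$ and $v_2=(1,0)$. Then $\ell(0)=0$ and $\ell(s)=2$ for $s\ge1$. Both are staircases.

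\subsection{The induction step}

\begin{lemma}\label{lem:stair}
Suppose that a staircase in dimension $d$ satisfies $\ell(B-2)>0$. Then there is a staircase in dimension $d+2$ with
\[
 \ell'(s)\ =\ 2\sum_{i=0}^{s-2}\ell(i)\qquad\text{for }0\le s\le B,
\]
whose corners form a monotone path in a polyhedron in $\R^{d+2}$ defined by $2B$ inequalities.
\end{lemma}

\begin{proof}
Renumber the forms by $b_{2i-1}=a_{2i}$ and $b_{2i}=a_{2i-1}$, and let $A_1,\dots,A_{2B}$ be the lift~\eqref{eq:lift} of $b_1,\dots,b_{2B}$. For $1\le i\le B-1$, let $\gamma_i$ be the initial segment of the corners with top at most $2i-2$; this condition is the same in both numberings. By (P2),
\[
 \frac{b_{2i+1}}{b_{2i}}=\frac{a_{2i+2}}{a_{2i-1}}\ \text{ increases}
 \qquad\text{and}\qquad
 \frac{b_{2i+2}}{b_{2i+1}}=\frac{a_{2i+1}}{a_{2i+2}}\ \text{ decreases}
\]
strictly along $\gamma_i$. For $i=1,\dots,B-1$ in turn, list the vertices $v[2i]$ of Lemma~\ref{lem:lift}(a) with $v$ running forwards through $\gamma_i$, and then the vertices $v[2i+1]$ with $v$ running backwards through $\gamma_i$. By that lemma, $t$ increases along the whole list, and each increment is at least $c\e$ for some $c>0$ independent of the small parameter~$\e$.

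Every nonempty $\gamma_i$ begins with $v_1$ and is an initial segment of $\gamma_{i+1}$. So consecutive members of the list have the form $v[j],v'[j]$ with adjacent $I(v),I(v')$, or the form $v[j],v[j+1]$. In both cases their labels are adjacent. The top of $v[j]$ is $j+1$. This gives (P1), and also the formula for $\ell'$, because $\gamma_i$ has $\ell(i-1)$ members.

For (P2), let $j+1<p<q$. At $v[j]$ we have $x=O(\e^{-j})$, so that $A_p=p-t+O(\e^2)$ and $A_q=q-t+O(\e^2)$, where $p-t\ge1-O(\e)$. Hence
\[
 \frac{A_q}{A_p}\ =\ 1+\frac{q-p}{p-t}+O(\e^2).
\]
At each step the main term increases by at least $c\e/p^2$, which exceeds the error for small~$\e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Write $d=2k+e$ with $e\in\{0,1\}$, and put $B=\lfloor(n-1)/2\rfloor\ge d$. Start with the staircase in dimension $e$ and apply Lemma~\ref{lem:stair} repeatedly. By induction, after $i$ steps
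\[
 \ell(s)\ =\ 2^{i+e}\binom{s-i-e}{i}.
\]
For $i<k$ we have $\ell(B-2)>0$, because $B\ge2k+e$, so $k$ steps are possible. They produce a monotone path with $L=2^{k+e}\binom{B-k-e}{k}$ vertices in a polyhedron $\{A_1,\dots,A_{2B}\ge0\}\subset\R^d$. Since this polyhedron has a vertex, the further inequality $\sum_jA_j\le R$ makes it bounded, and for large $R$ it does not touch the path. We have used at most $2B+1\le n$ facets, so $M(d,n)\ge L$ by Observation~\ref{obs:mono}.

Finally, $2(B-d+1)\ge n-2d$ implies $L\ge2^e(n-2d)^k/k!$. On the other hand, $\Mu(2k,n)\le\binom{n-k+1}k$ and $\Mu(2k+1,n)=2\binom{n-k-1}k$, so that $\Mu(d,n)\le2^en^k/k!$.
\end{proof}

\section{Long paths in small corank}\label{sec:corank}

In this section we prove Theorem~\ref{thm:corank}. The polytope will be cut out of the orthant $\R^n_{\ge0}$ by $r$ equations, and we describe its vertices by their supports.

\subsection{A signed matrix}

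The \emph{indices} are now $0,1,\dots,n-1$, and \emph{block} $s$ consists of the indices $8s,\dots,8s+7$. Put $\sigma_{r+1}(i)=1$, and for $0\le q\le r$ put
\[
 \sigma_q(i)\ =\ (-1)^{\lfloor i/4\rfloor}\cdot
 \begin{cases}
 1&\text{if }r-q\equiv0\pmod3,\\
 (-1)^i&\text{if }r-q\equiv1\pmod3,\\
 (-1)^{\lfloor i/2\rfloor}&\text{if }r-q\equiv2\pmod3.
 \end{cases}
\]
These signs have period $8$ in $i$, and the following properties.
\begin{enumerate}
\item[(S1)] $\sigma_q(i+4)=-\sigma_q(i)$ for $q\le r$.
\item[(S2)] For $1\le q<r$, the triple $(\sigma_{q-1},\sigma_q,\sigma_{q+1})$ takes each of its eight values once per block.
\item[(S3)] $\sigma_{r-1}$ alternates along the indices with a given value of $\sigma_r$.
\end{enumerate}
For $1\le p\le r+1$, define the linear form $\mu_p(x)=\sum_i\sigma_p(i)\,T^{pi}x_i$ on $\R^n$, where $T$ is large.

\begin{lemma}\label{lem:signs}
Let $W=\{w_1<\dots<w_q\}$ be a set of $q\le r+1$ indices. The vectors supported in $W$ on which $\mu_1,\dots,\mu_{q-1}$ vanish form a line. Each nonzero $z$ on this line satisfies
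\[
 \sign(z_{w_p}z_{w_{p+1}})=-\sigma_p(w_p)\,\sigma_p(w_{p+1})\ \ (p<q),\qquad
 \sign\mu_q(z)=\sigma_q(w_q)\sign z_{w_q}.
\]
\end{lemma}

\begin{proof}
By the rearrangement inequality, each minor of the matrix $(\sigma_p(i)T^{pi})$ is dominated by its diagonal term, and so has the sign of that term. By Cramer's rule we may take for $z_{w_p}$ the cofactor of the entry $(q,w_p)$ in the submatrix with rows $1,\dots,q$ and columns $W$. Then
\[
 \sign z_{w_p}=(-1)^{q-p}\prod_{s<p}\sigma_s(w_s)\prod_{p\le s<q}\sigma_s(w_{s+1}),
 \qquad \sign\mu_q(z)=\prod_{s\le q}\sigma_s(w_s),
\]
and the claims follow.
\end{proof}

\begin{definition}
For $1\le q\le r$, a \emph{$q$-chain} is a set $u=\{i_1<\dots<i_q\}$ of indices with $\sigma_p(i_p)=-\sigma_p(i_{p+1})$ for all $p<q$. Its \emph{class} is $\sigma_q(i_q)$.
\end{definition}

By Lemma~\ref{lem:signs}, there is a unique vector $x_u\ge0$ with support $u$ on which $\mu_1,\dots,\mu_{q-1}$ vanish and $\mu_q$ equals the class of $u$. We call $H(u)=\mu_{q+1}(x_u)$ the \emph{height} of $u$. For adjacent $q$-chains $u,u'$ of the same class, the \emph{direction} of the edge $u\to u'$ is the sign of $H(u')-H(u)$. An \emph{$\eta$-path} is a sequence of such edges that all have direction $\eta\in\{\pm1\}$. Its reverse is a $(-\eta)$-path.

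\begin{lemma}\label{lem:dir}
Let $u,u'$ be adjacent $q$-chains of the same class, and let $c=\max(u\cup u')$.
\begin{enumerate}
\item[(a)] If $c\notin u$, then $u\to u'$ has direction $\sigma_{q+1}(c)$.
\item[(b)] If $u=v\cup\{c\}$ and $u'=v'\cup\{c\}$, then the direction of $u\to u'$ is $-\sigma_q(c)\,\sigma_{q+1}(c)$ times the direction of the edge $v\to v'$ between $(q-1)$-chains.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $z=x_{u'}-x_u$ is supported in the $(q+1)$-set $u\cup u'$. It is annihilated by $\mu_1,\dots,\mu_q$, and it is positive at the index in $u'\setminus u$. By Lemma~\ref{lem:signs}, the direction of $u\to u'$ is $\sigma_{q+1}(c)\sign z_c$. This proves~(a).

In~(b), both $v$ and $v'$ have class $-\sigma_{q-1}(c)$. Put $z'=x_{v'}-x_v$ and $b=\max(v\cup v')$. On $v\cup v'$, the signs of $z$ and $z'$ obey the same relations from Lemma~\ref{lem:signs}. They agree at the index in $v'\setminus v$, hence everywhere on $v\cup v'$. So $v\to v'$ has direction $\sigma_q(b)\sign z_b$, while $\sign z_c=-\sigma_q(b)\,\sigma_q(c)\sign z_b$.
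\end{proof}

\subsection{Paths between arithmetic progressions}

By (S1), for $q\le r$ and $c\ge4(q-1)$ the progression
\[
 Z_q(c)\ =\ \{c-4(q-1),\ \dots,\ c-4,\ c\}
\]
is a $q$-chain of class $\sigma_q(c)$. These chains are the junctions of our paths.

\begin{lemma}\label{lem:U}\
\begin{enumerate}
\item[(a$_q$)] Let $1\le q\le r$ and $s\ge2q-2$. Let $c'<c$ be indices such that $\min\{c',c-4\}\ge8s$, $\sigma_q(c')=\sigma_q(c)$ and $\sigma_{q-1}(c')=-\sigma_{q-1}(c)$. Then there is a $\sigma_{q+1}(c)$-path from $Z_q(c')$ to $Z_q(c)$ with at least $4^{q-1}\binom{s-2q+2}{q-1}$ edges that uses no index above~$c$.
\item[(b$_q$)] Let $1\le q<r$ and $t\ge2q$. Let $b,b'\ge8t$ be indices such that $\sigma_q(b)=\sigma_q(b')$ and $\sigma_{q+1}(b)=-\sigma_{q+1}(b')$. Then there is a $\sigma_{q+1}(b')$-path from $Z_q(b)$ to $Z_q(b')$ with at least $4^q\binom{t-2q}q$ edges that uses no index above $\max\{b,b'\}$.
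\end{enumerate}
\end{lemma}

\begin{proof}
For (a$_1$), take the single edge $\{c'\}\to\{c\}$ and apply Lemma~\ref{lem:dir}(a).

\smallskip
(b$_{q-1}$) $\Rightarrow$ (a$_q$). The set $Z_{q-1}(c')\cup\{c\}$ is a $q$-chain of the same class as $Z_q(c')$, and is adjacent to it. We take this edge first; by Lemma~\ref{lem:dir}(a), its direction is $\sigma_{q+1}(c)$. By (S1),
\[
 \sigma_{q-1}(c-4)=\sigma_{q-1}(c'),\qquad \sigma_q(c-4)=-\sigma_q(c)=-\sigma_q(c').
\]
So (b$_{q-1}$), with $t=s$, gives a $(-\sigma_q(c))$-path from $Z_{q-1}(c')$ to $Z_{q-1}(c-4)$ with enough edges. Its chains have class $-\sigma_{q-1}(c)$ and use only indices below $c$. Adding $c$ to each of them yields a sequence of $q$-chains that ends in $Z_q(c)$. By Lemma~\ref{lem:dir}(b), it is a $\sigma_{q+1}(c)$-path.

\smallskip
(a$_q$) $\Rightarrow$ (b$_q$). Call the set of all indices with given values of $\sigma_q$ and $\sigma_{q+1}$ a \emph{track}. By~(S2), a track has two elements in each block, and $\sigma_{q-1}$ alternates along it. Let $b_0$ be the larger of the two elements in block $2q-1$ of the track of $b'$. Form a sequence of indices as follows. Descend from $b$ along its track to the element of block $2q-1$ at which $\sigma_{q-1}$ equals $-\sigma_{q-1}(b_0)$. Then pass to $b_0$, and ascend along the track of $b'$ to $b'$.

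Any two consecutive indices of this sequence, named so that $c'<c$, satisfy the hypotheses of~(a$_q$), where $s+1$ is the number of the block containing $c$. If the sequence passes from $c'$ to $c$, then $c$ is on the track of $b'$, and we use the path from (a$_q$). If it passes from $c$ to $c'$, then $c$ is on the track of $b$, and we use the reverse of that path. In both cases the direction is $\sigma_{q+1}(b')$, so the pieces combine to a $\sigma_{q+1}(b')$-path from $Z_q(b)$ to $Z_q(b')$.

Each of the blocks $2q,\dots,t-1$ contains four indices that play the role of $c$. So the number of edges is at least
\begin{equation}\label{eq:sum}
 4\sum_{s=2q-1}^{t-2}4^{q-1}\binom{s-2q+2}{q-1}\ \ge\ 4^q\sum_{y=0}^{t-2q-1}\binom y{q-1}\ =\ 4^q\binom{t-2q}q .\qedhere
\end{equation}
\end{proof}

\subsection{The polytope}

\begin{proof}[Proof of Theorem~\ref{thm:corank}]
Put $B=\lfloor n/8\rfloor\ge3r$ and
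\[
 P\ =\ \{x\in\R^n_{\ge0}:\ \mu_1(x)=\dots=\mu_{r-1}(x)=0,\ \ \mu_{r+1}(x)=1\}.
\]
All coefficients of $\mu_{r+1}$ are positive. Hence $P$ is bounded, and $H(u)>0$ for every $r$-chain~$u$. By Lemma~\ref{lem:signs}, the $r$ equations are independent on the coordinates in $u$. So $P$ is a polytope of dimension $n-r=d$ with at most $n$ facets, each $x_u/H(u)$ is a simple vertex of $P$, and adjacent chains give adjacent vertices. We use the objective function $-\mu_r$. Its value is $-1/H(u)$ if $u$ has class $+1$, and $1/H(u)$ if $u$ has class $-1$.

For $\eta=\pm1$, list the indices $c$ with $\sigma_r(c)=\eta$ in the blocks $2r-1,\dots,B-1$ in increasing order. By (S3), Lemma~\ref{lem:U}(a$_r$) applies to any two consecutive ones $c'<c$, where again $c$ lies in block $s+1$. Since $\sigma_{r+1}=1$, the resulting pieces combine to a $(+1)$-path $\Gamma_\eta$ of $r$-chains of class $\eta$. Each block contains four of the listed indices. So by \eqref{eq:sum}, with $q=r$ and $t=B$, the path $\Gamma_\eta$ has at least $4^r\binom{B-2r}r$ edges.

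The paths $\Gamma_{+1}$ and $\Gamma_{-1}$ end in the adjacent chains $Z_r(8B-5)$ and $Z_r(8B-1)$. Thus $\Gamma_{+1}$, followed by the reverse of $\Gamma_{-1}$, is a path in the graph of $P$ along which $-\mu_r$ increases strictly. By Observation~\ref{obs:mono},
\[
 M(d,n)\ \ge\ 2\cdot4^r\binom{B-2r}r\ \ge\ \frac2{r!}\big(4(B-3r+1)\big)^r\ \ge\ \frac2{r!}\Big(\frac{n+1-24r}2\Big)^r .
\]
On the other hand, $\Mu(d,n)=\binom{n-\lceil d/2\rceil}r+\binom{n-\lfloor d/2\rfloor-1}r$, and both upper entries are at most $(n+r)/2$. The inequality between the arithmetic and geometric means gives $\Mu(d,n)\le\frac2{r!}\big(\frac{n+1}2\big)^r$. This proves Theorem~\ref{thm:corank}, and with it the Main Theorem.
\end{proof}

\end{document}
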